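\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{THM}{Theorem}
\newtheorem{CORO}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{DEF}{Definition}
\newtheorem*{REM}{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Spec}{Spec}
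\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{Khovanskii bases and prime cones without a grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For positively graded domains, Kaveh and Manon matched valuations having a finite Khovanskii basis with prime cones in tropical varieties. We determine the exact form of this correspondence for all finitely generated domains. Subduction always terminates if and only if the associated graded algebra comes from a prime cone that meets the negative orthant. On a normal domain, a real valuation comes from a prime cone if and only if its associated graded algebra is finitely generated of full dimension, and one additional generator suffices to produce the cone. Over an algebraically closed field, this property characterizes unibranch varieties. We also give a criterion for arbitrary domains and value groups, and a full rank valuation on $\kk[x,y,z]$ whose value semigroup is finitely generated but whose toric variety arises from no prime cone.
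\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
When does a valuation with finitely generated associated graded algebra come from tropical geometry? For positively graded algebras this was answered by Kaveh and Manon \cite{KM}. Here we answer it for all finitely generated domains. Without a grading, three ways of making the question precise cease to be equivalent, and we find a necessary and sufficient condition for each of them.

We begin with some background. Let $A$ be a finitely generated domain of dimension $d$ over an arbitrary field $\kk$. Valuations $\vv$ on $A$ take values in an ordered abelian group. They are assumed to be nontrivial, and trivial on $\kk$. The \emph{rank} of $\vv$ is the rank of the group $\Gamma$ generated by the value semigroup $S(A,\vv)$. We call $\vv$ \emph{real} if $\Gamma\subset\R$, so a real valuation can have any rank up to $d$. The class of $0\ne f\in A$ in the associated graded domain $\gr_\vv(A)$ is denoted by $\bar f$. A set $\B=\{b_1,\dots,b_n\}\subset A\setminus\{0\}$ is a \emph{Khovanskii basis} if the $\bar b_i$ generate $\gr_\vv(A)$.

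Given such a set, a step of the \emph{subduction algorithm} writes $\bar f=\sum c_\alpha\bar b^\alpha$, where the $c_\alpha$ are nonzero and the $\bar b^\alpha$ are linearly independent, and replaces $f$ by $f-\sum c_\alpha b^\alpha$. The algorithm stops when $f=0$.\footnote{For a valuation with one-dimensional leaves, each step subtracts a single term, as in SAGBI theory. See Remark \ref{rem-redundant} for the effect of allowing redundant expressions.} Let $I$ and $I_\vv$ be the ideals of relations in $\kk[\x]=\kk[x_1,\dots,x_n]$ among the $b_i$ and among the $\bar b_i$. Give $\x^\alpha$ the weight $M\alpha=\sum\alpha_i\vv(b_i)$. Initial forms consist of the terms of least weight. As in \cite[Section 4]{KM}, a \emph{prime cone} is a relatively open rational polyhedral cone $C$ in the tropical variety $\T(I)\subset\Q^n$ on which $\In_u(I)$ is a constant prime ideal, denoted by $\In_C(I)$.

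\begin{DEF}\label{def-three}
Let $\B$ be a finite set of nonzero algebra generators of $A$.
\begin{itemize}
\item[(1)] $\vv$ is \emph{subductive} for $\B$ if $\B$ is a Khovanskii basis and every run of the subduction algorithm terminates.
\item[(2)] $\B$ is a \emph{weight basis} if every $f\ne0$ is a linear combination of monomials $b^\alpha$ with $M\alpha\succeq\vv(f)$. If a weight basis exists, $\vv$ is a \emph{weight valuation}.
\item[(3)] $\vv$ \emph{comes from a prime cone} if $\In_M(I)=I_\vv$ for some $\B$.
\end{itemize}
\end{DEF}

Condition (2) says that $\vv$ is the valuation $\vv_M$ of \cite{KM}. We have $(1)\Rightarrow(2)\Rightarrow(3)$. Under (3), $\B$ is a Khovanskii basis and $\gr_\vv(A)\cong\kk[\x]/\In_C(I)$ for a prime cone $C$ whose dimension is at least the rank of $\vv$ (Section \ref{sec-prelim}).

The main theorem of Kaveh and Manon \cite[Theorem 2]{KM} assumes that $A$ is positively graded and $\B$ is homogeneous. It states that $\B$ is a Khovanskii basis of a subductive valuation of rank $r$ exactly when $\T(I)$ has a prime cone of dimension at least $r$. For homogeneous valuations it also shows that a homogeneous Khovanskii basis has all three properties above. Bossinger \cite{Bo} gave a refinement for full rank valuations on multigraded algebras. Termination of subduction is known when the values are well-ordered \cite[Proposition 2.13]{KM}, which is also the setting of \cite{ABCD}. It is known as well for gradings with finite-dimensional pieces (\cite[Example 2.14]{KM}, \cite{Sc}). Our first result removes all such hypotheses.

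\begin{THM}\label{th-subductive}
Let $\B$ be any finite set of nonzero generators of any domain $A$.
\begin{itemize}
\item[(1)] A valuation $\vv$ with Khovanskii basis $\B$ is subductive for $\B$ if and only if $I_\vv=\In_u(I)$ for some $u\in\Q^n_{\le0}$.
\item[(2)] There is a valuation of rank $r\ge1$ that is subductive for $\B$ if and only if $\T(I)$ contains a prime cone of dimension at least $r$ that meets $\Q^n_{\le0}$.
\end{itemize}
\end{THM}

If the $b_i$ are homogeneous of positive degree, then adding the line spanned by the vector of degrees to a prime cone gives a prime cone meeting $\Q^n_{\le0}$. So (2) contains the criterion of \cite{KM}. In general the sign condition is a real restriction (Example \ref{ex-always}). It is the same condition under which \cite[Theorem 7]{KM} constructs a compactification. Part (1) is an analogue of the theorem of Reeves and Sturmfels that a Noetherian marked reduction comes from a term order \cite{RS}, and like theirs our proof ends with linear programming duality.

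Next we start from a finite Khovanskii basis alone. This is known to give a weight valuation when $\vv$ is negative (\cite[Lemma 3]{KM}; see also the recent work of Jonsson and Wu \cite{JW}). Teissier proved the analogous statement for rational valuations of complete local domains \cite{Te}. We assume nothing about signs and do not complete $A$. Call $A$ \emph{unibranch} if the normalization map $\Spec(\tilde A)\to\Spec(A)$ is universally injective. Normal domains are unibranch.

\begin{THM}\label{th-real}
\begin{itemize}
\item[(1)] Let $A$ be unibranch. A real valuation $\vv$ on $A$ comes from a prime cone if and only if $\gr_\vv(A)$ is finitely generated of dimension $d$. In this case, every finite Khovanskii basis that generates $A$ becomes a weight basis after adding one element.
\item[(2)] Let $\kk$ be algebraically closed. If $A$ is not unibranch, then some real valuation with $\gr_\vv(A)$ finitely generated of dimension $d$ does not come from a prime cone.
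\end{itemize}
\end{THM}

The extra element is needed already for $A=\kk[x]$ (Example \ref{ex-one}). In full rank we obtain the following.

\begin{CORO}\label{cor-full}
Let $\kk$ be algebraically closed, $A$ unibranch and $\vv$ a real valuation of rank $d$. Then $S=S(A,\vv)$ is finitely generated if and only if $\vv$ comes from a prime cone. If so, $\Spec(A)$ degenerates to $\Spec(\kk[S])$ in a flat family of finite type over $\mathbb{A}^1$.
\end{CORO}

To treat all domains we need a condition on branches. For a finitely generated group $0\neq\Gamma\subset\R$, let $K$ be the field of series $\sum_{a\in\Gamma}c_at^a$, $c_a\in\kk$, having finitely many terms below any given bound. Let $\val$ denote its valuation, extended to an algebraic closure $K^{\rm alg}$.

\begin{DEF}\label{def-branches}
Let $\vv$ be a real valuation with value group $\Gamma$. A $\kk$-homomorphism $\phi:\tilde A\to K^{\rm alg}$ is \emph{$\vv$-bounded} if $\val(\phi(f))\ge\vv(f)$ for all $f\in\tilde A$. We say that $\vv$ \emph{separates branches} of $A$ if there are two homomorphisms that agree on $A$, exactly one of which is $\vv$-bounded.
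\end{DEF}

The model case is the order of vanishing along one branch of a node. On a unibranch domain no valuation separates branches.

Now let $\vv$ be any valuation with a finite Khovanskii basis. Its value group is finitely generated, so it is a lexicographic product $\Gamma_1\times\dots\times\Gamma_h$ of nonzero subgroups of $\R$. Let $\vv^{(j)}$ consist of the first $j$ components of $\vv$, and put $A_j=\gr_{\vv^{(j)}}(A)$. Thus $A_0=A$ and $A_h=\gr_\vv(A)$. The $j$-th component of $\vv$ induces a real valuation $\nu_j$ on $A_{j-1}$ with associated graded algebra $A_j$.

\begin{THM}\label{th-general}
Let $A$ be any finitely generated domain and $\vv$ a valuation with a finite Khovanskii basis.
\begin{itemize}
\item[(1)] $\vv$ is a weight valuation if and only if
\begin{itemize}
\item[(a)] $\dim\gr_\vv(A)=d$,
\item[(b)] every $A_j$ is finitely generated, and
\item[(c)] no $\nu_j$ separates branches of $A_{j-1}$.
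\end{itemize}
In this case, a finite set whose image generates each of $A_0,\dots,A_h$ becomes a weight basis after adding at most $h$ elements.
\item[(2)] $\vv$ comes from a prime cone if and only if {\rm (a)--(c)} hold on $A[1/s]$ for some $s\in A$ with $\bar s=1$.
\end{itemize}
\end{THM}

One might hope that Corollary \ref{cor-full} holds for lexicographic orders too, at least after replacing $\vv$ by another valuation with the same semigroup. This fails even for affine space.

\begin{THM}\label{th-counter}
There is a valuation $\vv$ of rank $3$ on $A=\kk[x,y,z]$, with value semigroup isomorphic to $\Z_{\ge0}^2\times\langle3,4,5\rangle$, for which no finitely generated flat $\kk[t]$-algebra $\RR$ satisfies $\RR[t^{-1}]\cong A[t^{\pm1}]$ and $\RR/t\RR\cong\gr_\vv(A)$. In particular, $\gr_\vv(A)$ is not isomorphic to $\kk[\x]/\In_C(I)$ for any presentation of $A$ and any prime cone $C$.
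\end{THM}

\begin{REM}
The proof of Theorem \ref{th-real}(1) identifies the $\vv$-adic completion of $A$ with an irreducible component of an affinoid domain, and then cuts that component out with an approximate idempotent. The use of analytic irreducibility to prove finite generation over a Noetherian base appears in the work of Onoda \cite{On}. The valuation in Theorem \ref{th-counter} is composed along an irreducible curve with two analytic branches. This device is familiar from the problem of extending valuations to completions (see \cite{Te,Cu}). Our results do not address the existence of \emph{homogeneous} valuations with finite Khovanskii bases \cite[Problem 1]{KM}.
\end{REM}

\medskip
\noindent{\bf An Example.}
Let $A=\kk[x,y]/\langle y^2-x^3-x\rangle$, in characteristic different from $2$. The tropical variety has three rays, spanned by $(-2,-3)$, $(2,1)$ and $(0,1)$. The initial forms are $y^2-x^3$, $y^2-x$ and $-x^3-x$. The first two rays are prime. They give the order of vanishing at infinity and at the origin, and $\{x,y\}$ is a weight basis for both. Only the first ray meets the negative orthant. For the second, subducting $x$ by powers of $y$ produces the infinite series $y^2-y^6+3y^{10}-\cdots$.

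\medskip
\noindent{\bf Notation.}
\begin{itemize}
\item $\pi:\kk[\x]\to A$ is the map $x_i\mapsto b_i$, and $G=\gr_\vv(A)$.
\item $\wt(p)$ is the least $M$-weight of a term of $p\in\kk[\x]$. The weight and the value of $0$ are $\infty$.
\item $L(J)\subset\Q^n$ is the linear space of weights for which an ideal $J$ is homogeneous.
\item (G1)--(G4) and (A1)--(A4) refer to the known results stated in the Appendix.
\end{itemize}

\section{Weight bases, monomial bases and subduction}\label{sec-prelim}
This section contains the elementary relations between the notions in Definition \ref{def-three}. Several of them are in \cite[Lemma 3, Theorem 6 and Lemma 2.16]{KM}.

\subsection{Weight bases}
The definition of $G$ gives, for $q\in\kk[\x]$,
\begin{equation}\label{equ-basic}
\In_M(q)\notin I_\vv\quad\Longrightarrow\quad\vv(\pi(q))=\wt(q)\ \text{ and }\ \overline{\pi(q)}=\In_M(q)(\bar b).
\end{equation}
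In particular $\In_M(I)\subset I_\vv$. This holds for every finite subset of $A\setminus\{0\}$, so algebraically independent homogeneous elements of $G$ lift to algebraically independent elements of $A$. Hence
\begin{equation}\label{equ-dim}
\operatorname{trdeg}_\kk G\le d.
\end{equation}
Note also that a finite set containing a weight basis is a weight basis.

\begin{lemma}\label{lem-weight}
Let $\B$ generate $A$.
\begin{itemize}
\item[(1)] If $\B$ is a weight basis, then $\In_M(I)=I_\vv$.
\item[(2)] If $\In_M(I)=I_\vv$, then $\B$ is a Khovanskii basis, $\dim G=d$, and $I_\vv=\In_C(I)$ for a prime cone $C$ of dimension at least the rank of $\vv$.
\item[(3)] If $\In_M(I)=I_\vv$ and $\vv$ is real, then $\B$ is a weight basis.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $0\neq p\in I_\vv$ be $M$-homogeneous. Then $\vv(\pi(p))\succ\wt(p)$, so $\pi(p)=\pi(q)$ with $\wt(q)\succ\wt(p)$. Thus $p=\In_M(p-q)\in\In_M(I)$.

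(2) Let $0\ne f=\pi(p)$. By (G3) there are $g,q\in\kk[\x]$ with $\wt(g)\succ0$, $(1-\pi(g))f=\pi(q)$ and $\In_M(q)\notin I_\vv$. By \eqref{equ-basic}, $\wt(q)=\vv(f)$ and $\bar f=\In_M(q)(\bar b)$. So $\B$ is a Khovanskii basis. The ideal $I_\vv$ is prime and contains no monomial, so the rest follows from Lemma \ref{lem-cones}.

(3) In the same notation, $f=\pi\big((1+g+\dots+g^{N-1})q+g^Np\big)$. As $\vv$ is real, this polynomial has weight at least $\vv(f)$ for large $N$.
\end{proof}

\subsection{Monomial bases}
A \emph{monomial basis} of a quotient $\kk[\x]/J$ is a set $\BB$ of monomials of $\kk[\x]$ that maps bijectively to a vector space basis. We do not require it to be closed under division. If $\BB$ is a monomial basis of $G=\kk[\x]/I_\vv$, then \eqref{equ-basic} applies to every nonzero linear combination of $\BB$. In particular $\pi(\BB)$ is linearly independent.

\begin{lemma}\label{lem-bases}
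Let $\B$ be a Khovanskii basis. Then $\vv$ is subductive for $\B$ if and only if $\pi(\BB)$ spans $A$ for every monomial basis $\BB$ of $G$. In this case $\B$ is a weight basis.
\end{lemma}
\begin{proof}
If $\vv$ is subductive, we may run the algorithm using only monomials of $\BB$. So $\pi(\BB)$ spans $A$, and $\B$ is a weight basis by \eqref{equ-basic}.

Conversely, consider a run with input $f$. Monomials used in different steps have different weights, so all the monomials used are linearly independent in $G$. Extend them to a monomial basis $\BB$, and expand $f$ in $\pi(\BB)$. By \eqref{equ-basic}, each step removes exactly the remaining terms of least weight from this finite expansion. So the run terminates.
\end{proof}

\section{Subductive valuations from prime cones}
Here we prove the ``if'' parts of Theorem \ref{th-subductive}. The valuations are those constructed in \cite[Section 4]{KM}.

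\begin{proposition}\label{prop-lift}
Let $\B$ generate $A$, let $u\in\Q^n_{\le0}$, and let $\BB$ be a monomial basis of $\kk[\x]/\In_u(I)$. Then $\pi(\BB)$ is a basis of $A$. The expansion of a monomial modulo $I$ is its expansion modulo $\In_u(I)$ plus terms of larger $u$-weight.
\end{proposition}
\begin{proof}
A nontrivial linear relation modulo $I$ would give one modulo $\In_u(I)$ by taking its initial form. So $\pi(\BB)$ is linearly independent. Let $m$ be a monomial and $p$ its expansion modulo $\In_u(I)$. Then $m-p$ is a $u$-homogeneous element of $\In_u(I)$, so it is zero or the initial form of an element of $I$. Thus $m$ is congruent modulo $I$ to $p$ plus monomials of larger $u$-weight. Since $u\le0$, only finitely many larger weights occur. Descending induction on the weight finishes the proof.
\end{proof}

\begin{proposition}\label{prop-construct}
Let $C$ be a prime cone containing a point $u\in\Q^n_{\le0}$, and let $1\le r\le\dim C$. There is a valuation $\vv$ of rank $r$ that is subductive for $\B$ and has $I_\vv=\In_C(I)$.
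\end{proposition}
\begin{proof}
Put $J=\In_C(I)$, so that $C\subset L(J)$. Choose linearly independent $u_1,\dots,u_r\in L(J)$, with $u_1=u$ if $u\ne0$. Let $M$ be the matrix with these rows, and order $\Q^r$ lexicographically. Fix a monomial basis $\BB$ of $\kk[\x]/J$. Define $\vv(f)$ to be the least $M$-weight in the expansion of $f$ in $\pi(\BB)$.

The expansion of $\x^\alpha$ modulo $J$ is nonzero and $M$-homogeneous of weight $M\alpha$. By Proposition \ref{prop-lift}, the other terms of its expansion modulo $I$ have larger $M$-weight. So the filtration defined by $\vv$ is multiplicative, with associated graded algebra $\kk[\x]/J$. This is a domain. Hence $\vv$ is a valuation with Khovanskii basis $\B$, with $\vv(b^\alpha)=M\alpha$ and $I_\vv=J$. It is subductive by Proposition \ref{prop-lift} and Lemma \ref{lem-bases}.
\end{proof}

\begin{remark}\label{rem-redundant}
Suppose a subduction step may use any $M$-homogeneous expression for $\bar f$, even a redundant one. Then termination can fail in the graded case: for $\ord_x$ on $\kk[x,y]$ and $\B=\{x,y,x+y\}$, one could represent each $\bar b_1^j$ by $x_1^j(1+x_3-x_2)$. Nevertheless Theorem \ref{th-subductive}(2) is unaffected. Allowing more runs only strengthens the hypothesis of the ``only if'' part. For the valuation just constructed, each step removes one $M$-homogeneous component of least $u$-weight and otherwise changes only terms of larger $u$-weight. So these runs terminate too.
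\end{remark}

\section{Prime cones from subductive valuations}
Assume that $\vv$ is subductive for $\B$. We find the vector $u\le0$ by studying exchanges between monomial bases.

Let $E$ be the set of all monomials of $\kk[\x]$. For $m\in E$, write $\vv(m)$ for its weight and $\bar m$ for its image in $G$. Fix a monomial basis $\BB$ of $G$. By Lemma \ref{lem-bases}, each $m\in E\setminus\BB$ gives a polynomial
\[
g_m=m-\sum_{s\in\BB}c(m,s)\,s\ \in I.
\]
By \eqref{equ-basic}, $c(m,s)\ne0$ implies $\vv(s)\succeq\vv(m)$, and the terms with $\vv(s)=\vv(m)$ form the expansion of $\bar m$ in $G$. Define a directed graph on $E$ with arrows
\[
m\to s\ \text{ if }c(m,s)\ne0,\qquad s\to m\ \text{ if }c(m,s)\ne0\text{ and }\vv(s)=\vv(m).
\]
Values never decrease along arrows. The next proof uses the exchange along a path without shortcuts, familiar from matroid intersection, applied to an infinite path.

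\begin{lemma}\label{lem-walk}
There is no infinite directed walk along which the value increases infinitely often.
\end{lemma}
\begin{proof}
Suppose there is one. Each value occurs on it only finitely many times. A vertex outside $\BB$ has finitely many outgoing arrows, and arrows leaving $\BB$ preserve the value. So each term of the walk has arrows to only finitely many terms. Start at a term in $\BB$, and always jump to the last term that can be reached by one arrow. This gives a subsequence
\[
s_0\to m_0\to s_1\to m_1\to\cdots,\qquad s_i\in\BB,\ m_i\notin\BB,
\]
in which no term has an arrow to a later term other than its successor. In particular the terms are distinct.

Let $\BB'$ be obtained from $\BB$ by replacing every $s_i$ with $m_i$. For a given value $a$, finitely many indices satisfy $\vv(s_i)=\vv(m_i)=a$. On these indices $c(m_i,s_i)\ne0$, and $c(m_j,s_i)=0$ for $j>i$. By triangularity, $\BB'$ is a monomial basis of $G$. Lemma \ref{lem-bases} now gives
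\[
\pi(s_0)=\sum_{i=0}^N\lambda_i\pi(m_i)+f,
\]
where $f$ lies in the span of $\pi(\BB\setminus\{s_0,s_1,\dots\})$. Not all $\lambda_i$ vanish, so we may assume $\lambda_N\ne0$. Expand both sides in $\pi(\BB)$. Since $c(m_i,s_{N+1})=0$ for $i<N$, the coefficient of $\pi(s_{N+1})$ on the right is $\lambda_Nc(m_N,s_{N+1})\ne0$. On the left it is zero, a contradiction.
\end{proof}

Write $m\rightsquigarrow m'$ if there is a directed walk, possibly of length zero, from $m$ to $m'$. The arrows are not compatible with multiplication, but reachability is.

\begin{lemma}\label{lem-shift}
If $m\rightsquigarrow m'$, then $\mu m\rightsquigarrow\mu m'$ for every $\mu\in E$.
\end{lemma}
\begin{proof}
For $U\subset E$, let $G_U$ be the span of its image in $G$. We claim that $U$ is closed under following arrows if and only if
\begin{itemize}
\item[(i)] $G=G_U\oplus G_{E\setminus U}$, and
\item[(ii)] $\bar f\in G_U$ for each nonzero $f$ in the span of $\pi(U)$.
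\end{itemize}
Let $U$ be closed. Arrows that preserve the value go both ways, so $G_U=G_{\BB\cap U}$ and $G_{E\setminus U}=G_{\BB\setminus U}$. This gives (i). Also $\pi(U)$ and $\pi(\BB\cap U)$ have the same span, which gives (ii).

Conversely, (i) forces $G_U=G_{\BB\cap U}$ and $G_{E\setminus U}=G_{\BB\setminus U}$. So no arrow leads from $\BB\cap U$ out of $U$. For $e\in U\setminus\BB$, consider
\[
f=\pi(e)-\sum_{s\in\BB\cap U}c(e,s)\pi(s)=\sum_{s\in\BB\setminus U}c(e,s)\pi(s).
\]
If $f\neq0$, then (ii) gives $\bar f\in G_U\cap G_{E\setminus U}=0$, which is impossible. So $f=0$ and no arrow leads from $e$ out of $U$. This proves the claim.

Now let $U$ be the set of vertices reachable from $\mu m$, and put $U'=\{e\in E\mid\mu e\in U\}$. Since $G$ is a domain, multiplication by $\bar\mu$ is injective. It maps $G_{U'}$ into $G_U$ and $G_{E\setminus U'}$ into $G_{E\setminus U}$. Hence $U'$ satisfies (i), and $G_{U'}$ is the preimage of $G_U$ under this map. If $f\ne0$ is in the span of $\pi(U')$, then $\bar\mu\bar f\in G_U$ by (ii) for $U$, so $\bar f\in G_{U'}$. Thus $U'$ is closed. It contains $m$, and therefore $m'$.
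\end{proof}

\begin{proof}[Proof of Theorem \ref{th-subductive}]
The ``if'' parts follow from Lemma \ref{lem-bases} and Propositions \ref{prop-lift} and \ref{prop-construct}. Suppose that $\vv$ is subductive of rank $r$. By Lemma \ref{lem-shift},
\[
T=\{\beta-\alpha\mid\x^\alpha\rightsquigarrow\x^\beta\}\subset\Z^n
\]
is a monoid. If $\delta\in T\cap\Z^n_{\ge0}$, the same lemma gives $\x^\alpha\rightsquigarrow\x^{\alpha+\delta}\rightsquigarrow\x^{\alpha+2\delta}\rightsquigarrow\cdots$ for some $\alpha$. So Lemma \ref{lem-walk} shows that
\begin{equation}\label{equ-T}
M\delta=0\quad\text{for all }\delta\in T\cap\Z^n_{\ge0}.
\end{equation}

The forms $\In_M(g_m)$ span $I_\vv$. Choose finitely many that generate it as an ideal. Let $D\subset T$ be the set of differences $\beta-\alpha$, where $m=\x^\alpha$ is one of the chosen monomials and $c(m,\x^\beta)\ne0$. Split $D$ into $D_0$ and $D_+$ according to whether $M\delta=0$ or $M\delta\succ0$. Then also $-D_0\subset T$. Consider the system
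\[
u\in\Q^n_{\le0},\qquad u\cdot\delta=0\ \ (\delta\in D_0),\qquad u\cdot\delta>0\ \ (\delta\in D_+).
\]
If it had no solution, Motzkin's transposition theorem would give integers $\lambda_\delta$, nonnegative and not all zero on $D_+$, with $\sum_{\delta\in D}\lambda_\delta\delta\in\Z^n_{\ge0}$. This sum lies in $T$ and has positive weight, contrary to \eqref{equ-T}.

For a solution $u$, the chosen polynomials satisfy $\In_u(g_m)=\In_M(g_m)$. So $I_\vv\subset\In_u(I)$. The ideal $I_\vv$ is prime of dimension at most $d$ by \eqref{equ-dim}, and $\In_u(I)$ has dimension $d$ by Lemma \ref{lem-cones}(3). Hence they are equal, which proves (1).

Finally, $L(I_\vv)$ contains $\ell\circ M$ for every homomorphism $\ell:\Gamma\to\Q$. So it has dimension at least $r$, and Lemma \ref{lem-cones}(2) gives the prime cone required in (2).
\end{proof}

\section{Real valuations with a finite Khovanskii basis}\label{sec-real}
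In this section $\vv$ is real, and $\B$ is a finite Khovanskii basis that generates $A$. If $A$ is graded, we call $\vv$ \emph{homogeneous} when the value of an element is the least value of its components.

\begin{theorem}\label{th-main-real}
The following are equivalent:
\begin{itemize}
\item[(1)] $\vv$ is a weight valuation;
\item[(2)] $\dim G=d$ and $\vv$ does not separate branches of $A$;
\item[(3)] $\B\cup\{e\}$ is a weight basis for some $e\in A$.
\end{itemize}
If $A$ is graded by an abelian group $\Lambda$, and $\B$ and $\vv$ are homogeneous, then $e$ can be chosen homogeneous.
\end{theorem}

\subsection{Two completions}
For $f\in A$ put $w(f)=\sup\{\wt(p)\mid\pi(p)=f\}$. Then $w\le\vv$ and $w(fg)\ge w(f)+w(g)$. Extend $w$ to the group algebra $A[\Gamma]=\bigoplus_{a\in\Gamma}At^a$ by
\[
w\Big(\sum f_at^a\Big)=\min_a\,(w(f_a)+a).
\]
The same formula extends $\vv$ to a valuation on $A[\Gamma]$ and on $\tilde A[\Gamma]$. The residue ring of $(A[\Gamma],\vv)$ is $G$, and the element $X_i=b_it^{-\vv(b_i)}$ has residue $\bar b_i$. The residue field of $\Frac(A[\Gamma])$ is $\Frac(G)$.

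Let $R$ and $R_\vv$ be the completions of $A[\Gamma]$ with respect to $w$ and $\vv$. They are Banach algebras over the completion $K$ of $\kk[\Gamma]$. Let $Q$ be the kernel of the natural map $\rho:R\to R_\vv$. It is prime, since $\vv$ is a valuation on $R_\vv$.

Under $x_i=t^{\vv(b_i)}X_i$, the ring $\kk[\Gamma][\x]$ is dense in the Tate algebra $K\langle X\rangle$, and $w$ is the quotient of the Gauss valuation. Ideals of $K\langle X\rangle$ are closed, so
\[
R=K\langle X\rangle/IK\langle X\rangle.
\]
By (A3), $R$ is flat over $A\otimes_\kk K$, and its completed local rings at maximal ideals are completed local rings of $A\otimes_\kk K$. The extension $K/\kk$ is regular, since $K\otimes_\kk\kk'$ is the corresponding series field over $\kk'$ for every finite extension $\kk'/\kk$. So $A\otimes_\kk K$ is a domain of dimension $d$, and $\tilde A\otimes_\kk K$ is normal. Consequently $\dim R=d$, and $\tilde R=\tilde A\otimes_AR$ is a normal affinoid algebra.

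\subsection{Convergence of subduction}
The semigroup $S(A,\vv)$ may be dense in $\R$, so an increasing sequence of values need not tend to infinity. We overcome this by confining the remainders to a subring with a discrete set of values, in the spirit of the bald rings of \cite{BGR}. Call a subset of $\R$ \emph{left-finite} if it has finitely many elements below any bound.

\begin{lemma}\label{lem-onto}
Suppose $\dim G=d$. Then every $f\in R_\vv$ equals $\rho(p)$ for some $p\in R$ with $w(p)\ge\vv(f)$. Moreover, $Q$ is a minimal prime of $R$.
\end{lemma}
\begin{proof}
Any $f\in R_\vv$ is a convergent sum of elements of $A[\Gamma]$ of value at least $\vv(f)$. So for the first claim we may assume that $f\in A[\Gamma]$ and, after scaling, that $\vv(f)=0$.

Number the generators so that $\bar b_1,\dots,\bar b_d$ are algebraically independent. Then $\vv$ is trivial on $\kappa=\kk(X_1,\dots,X_d)$, and $\Frac(A[\Gamma])$ is a finite extension of $\Frac(\kappa[\Gamma])$ with the same value group. Let $F$ and $F_0$ be the completions of these two fields. Thus $F_0$ consists of the series over $\kappa$ with left-finite support in $\Gamma$. By (A4),
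\[
[F:F_0]=[\Frac(G):\kappa].
\]
Lift a $\kappa$-basis of $\Frac(G)$ to $z_1=1,z_2,\dots,z_l\in F$. Every element of $F$ is then uniquely a series $\sum c_at^a$ with $c_a\in\bigoplus_i\kappa z_i$ and left-finite support. Its value is the minimum of its support.

Let $P$ be the monoid generated by the supports of $f$, of $X_1,\dots,X_n$, and of all products $z_iz_j$. These are finitely many left-finite subsets of $\R_{\ge0}$, so $P$ is left-finite. The series supported in $P$ form a ring $V$ containing $f$, the $X_i$, and $t^a$ for all $a\in P$.

Put $f_0=f$. Given $f_j\in V\cap A[\Gamma]$ of value $a_j<\infty$, the residue of $t^{-a_j}f_j$ lies in $G$. Since $\B$ is a Khovanskii basis, this residue equals $p_j(\bar b)$ for a polynomial $p_j$ over $\kk$. As $a_j\in P$, the element $f_{j+1}=f_j-t^{a_j}p_j(X)$ again lies in $V\cap A[\Gamma]$, and it has larger value. So either the process reaches $0$ or $a_j\to\infty$. In both cases $p=\sum t^{a_j}p_j(X)\in R$ satisfies $w(p)\ge0$ and $\rho(p)=f$.

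Thus $R_\vv=R/Q$ is affinoid. By (A2) it is finite over a Tate subalgebra $K\langle Y_1,\dots,Y_m\rangle$, where $m=\dim R/Q$. Polynomials are dense in this subalgebra. So the residue field $\Frac(G)$ of $\Frac(R_\vv)$ is algebraic over the residue field of $\vv$ on $K(Y_1,\dots,Y_m)$, which has transcendence degree at most $m$ over $\kk$. Hence $m\ge d=\dim R$, and $Q$ is minimal.
\end{proof}

\subsection{Branches and idempotents}
We next translate Definition \ref{def-branches} into a property of $Q$.

\begin{lemma}\label{lem-idempotent}
Suppose $\dim G=d$. Then $Q$ is generated by an idempotent if and only if $\vv$ does not separate branches.
\end{lemma}
\begin{proof}
Choose $0\ne c\in A$ with $c\tilde A\subset A$. By flatness, $R\subset\tilde R$ and $c$ is a nonzerodivisor of $\tilde R$. Write $\tilde R=\tilde R_1\times\dots\times\tilde R_l$ as a product of normal domains. Since $R[1/c]=\tilde R[1/c]$, the kernels $Q_i$ of $R\to\tilde R_i$ are the distinct minimal primes of the reduced ring $R$. By Lemma \ref{lem-onto} we may assume $Q=Q_1$. By (A1), the inclusion $R_\vv\subset\tilde R_1$ and multiplication by $c$ on $\tilde R_1$ are both homeomorphisms onto their images.

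A homomorphism $\phi:\tilde A\to K^{\rm alg}$ with $\val(\phi(b_i))\ge\vv(b_i)$ for all $i$ extends uniquely to a $K$-homomorphism on $\tilde R$. The extension is continuous and factors through exactly one $\tilde R_i$. We claim that $\phi$ is $\vv$-bounded if and only if $i=1$.

Suppose $i=1$. For $0\ne f\in\tilde A$, put $g=ft^{-\vv(f)}$. The elements $cg^N$ lie in $A[\Gamma]$ and all have value $\vv(c)$. So they are bounded in $R_\vv$, and therefore the powers $g^N$ are bounded in $\tilde R_1$. This gives $\val(\phi(g))\ge0$, as required.

Suppose $i\ne1$. As $\tilde A[\Gamma]$ is dense in $\tilde R$, there are $g_N\in\tilde A[\Gamma]$ converging to $(0,1,\dots,1)$. Then $cg_N\to0$ in $\tilde R_1$, hence in $R_\vv$. So $\vv(g_N)\to\infty$. If $\phi$ were $\vv$-bounded, we would get $\phi(g_N)\to0$. But $\phi(g_N)\to1$. The claim follows.

By the claim and lying over, $\vv$ separates branches if and only if some $K$-homomorphism $R\to K^{\rm alg}$ kills both $Q_1$ and some other $Q_i$. By (A2), there is no such homomorphism exactly when $Q_1+Q_i=R$ for all $i\ne1$. Since $\bigcap Q_i=0$, this means that $Q_1$ is generated by an idempotent.
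\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main-real}]
The implication $(3)\Rightarrow(1)$ is clear. For $(1)\Rightarrow(2)$, note that (2) does not involve $\B$, so we may take $\B$ to be a weight basis. Then $\dim G=d$ by Lemma \ref{lem-weight}. Also $w=\vv$, so $Q=0$ and Lemma \ref{lem-idempotent} applies.

Assume (2), and write $Q=\varepsilon R$ with $\varepsilon$ idempotent. If no grading is given, take $\Lambda=0$. Both $w$ and $\vv$ are homogeneous for the $\Lambda\times\Gamma$-grading of $A[\Gamma]$. So each element of $R$ is the convergent sum of its homogeneous components, and the components of an element of $Q$ lie in $Q$. Let $\varepsilon_0\in Q$ be the component of $\varepsilon$ of degree zero. For homogeneous $q\in Q$, the equality $\varepsilon q=q$ gives $\varepsilon_0q=q$. By continuity this holds for all $q\in Q$, so $\varepsilon=\varepsilon_0\varepsilon=\varepsilon_0$.

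Thus $\varepsilon$ is a limit of elements of $A$ of degree zero. If $\varepsilon\ne0$, choose such an element $e=\varepsilon+\eta$ with $w(\eta)>0$. A nonzero idempotent has $w(\varepsilon)\le0$, so $e\ne0$. Also $\vv(e)=\vv(\rho(\eta))>0$. If $\varepsilon=0$, take $e=1$.

For $a\in\R$, let $W_a\subset A[\Gamma]$ be the span of the elements $t^\gamma b^\alpha e^j$ with $\gamma+M\alpha+j\vv(e)\ge a$. It contains every element of $A[\Gamma]$ with $w>a$. We claim that it contains every $f\in A$ with $\vv(f)>a$.

By Lemma \ref{lem-onto}, $f=p+q$ in $R$, with $w(p)>a$ and $q\in Q$. If $q=0$ we are done. Otherwise $eq=(1+\eta)q$, so for every $N$,
\[
q=e^Nq_N,\qquad q_N=(1+\eta)^{-N}q,\qquad w(q_N)\ge w(q).
\]
Fix $N$ with $N\vv(e)+w(q)>a$. Choose $q'\in A[\Gamma]$ so close to $q_N$ that $N\vv(e)+w(q')>a$ and $w(e^N(q_N-q'))>a$. The first inequality gives $e^Nq'\in W_a$. The second gives $w(f-e^Nq')>a$, so $f-e^Nq'\in W_a$. This proves the claim.

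Now let $f\in A$ have value $a$. One subduction step and the claim give $f\in W_a$. Taking the coefficient of $t^0$ expresses $f$ by monomials in $\B\cup\{e\}$ of weight at least $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-real}(1) and Corollary \ref{cor-full}]
By Lemma \ref{lem-weight}, a real valuation comes from a prime cone exactly when it is a weight valuation, and then $G$ is finitely generated of dimension $d$. On a unibranch domain, the converse and the statement about one element follow from Theorem \ref{th-main-real}. In the corollary we have $G\cong\kk[S]$ by \cite[Theorem 2.3 and Proposition 2.4]{KM}. This algebra has transcendence degree $d$, and is finitely generated exactly when $S$ is. The family is given by (G4).
\end{proof}

\section{Valuations with arbitrary value group}
We use the notation of Theorem \ref{th-general}. The $j$-th component of $\vv(f)$ depends only on the class of $f$ in $A_{j-1}$. This defines $\nu_j$ on homogeneous elements, and we extend it by taking the minimum over components. The associated graded algebra is the domain $A_j$, so $\nu_j$ is a homogeneous valuation.

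\begin{lemma}\label{lem-steps}
A finite set $\B$ is a weight basis for $\vv$ if and only if, for each $j$, its image in $A_{j-1}$ is a weight basis for $\nu_j$.
\end{lemma}
\begin{proof}
Suppose $f$ is a combination of monomials of weight at least $\vv(f)$. Its class in $A_{j-1}$ is the combination of those monomials whose weight agrees with $\vv(f)$ in the first $j-1$ components. Their $j$-th components are at least that of $\vv(f)$. This proves one direction.

Conversely, we show by induction on $j$ that $\B$ is a weight basis for $\vv^{(j)}$. The case $j=1$ is part of the hypothesis. Let $\vv^{(j)}(f)=(a',a_j)$. The class of $f$ in $A_{j-1}$ is a combination of monomials of $\nu_j$-weight at least $a_j$. We may discard those whose degree is not $a'$. Subtracting this combination from $f$ leaves an element with $\vv^{(j-1)}\succ a'$. By induction, that element is a combination of monomials with $\vv^{(j-1)}$-weight greater than $a'$.
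\end{proof}

\begin{proposition}\label{prop-localize}
The valuation $\vv$ comes from a prime cone if and only if it is a weight valuation on $A[1/s]$ for some $s\in A$ with $\bar s=1$.
\end{proposition}
\begin{proof}
Suppose $\vv$ is a weight valuation on $A[1/s]$. By Lemma \ref{lem-weight} we may assume $s\ne1$. Choose generators $\B$ of $A$ that include $b_1=s-1$ and the numerators of a weight basis. Then $\B\cup\{1/s\}$ is a weight basis. For $M$-homogeneous $0\neq p\in I_\vv$, write $\pi(p)=q(b,1/s)$ with $\wt(q)\succ\wt(p)$. For large $N$,
\[
(1+x_1)^N\big(p-q(\x,(1+x_1)^{-1})\big)
\]
is a polynomial in $I$. Its initial form is $p$, because $\wt(x_1)\succ0$. Hence $\In_M(I)=I_\vv$.

Conversely, suppose $\In_M(I)=I_\vv$. Let $M_j$ consist of the first $j$ components of $M$, and put $J_j=\In_{M_j}(I)$ and $J'_j=I_{\vv^{(j)}}$. Then $J_j\subset J'_j$, and both ideals are $M_j$-homogeneous. By \eqref{equ-basic} and (G2),
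\[
\In_M(J_j')\subset I_\vv=\In_M(J_j).
\]
Apply (G3), with respect to $J_j$, to finitely many generators of $J'_j$. The remainders lie in $J'_j$, so they vanish by this inclusion. Multiplying the resulting factors, over all $j$, we obtain $\sigma\in\kk[\x]$ with $\In_M(\sigma)=1$ and $\sigma J'_j\subset J_j$. By homogeneity, $\tau_j=\In_{M_j}(\sigma)$ also satisfies $\tau_jJ'_j\subset J_j$.

Put $s=\pi(\sigma)$. Present $A[1/s]$ by $I^*=\langle I,z\sigma-1\rangle$, where $z$ has weight $0$. Then
\[
\In_{M_j}(I^*)\supset\langle J_j,z\tau_j-1\rangle=\langle J'_j,z\tau_j-1\rangle.
\]
The last ideal is the kernel of $\kk[\x,z]\to\gr_{\vv^{(j)}}(A[1/s])$. So the inclusion is an equality, by \eqref{equ-basic}.

We now proceed by induction on $j$. Suppose the image of $\B\cup\{1/s\}$ generates $\gr_{\vv^{(j-1)}}(A[1/s])$. Its ideal of relations is $\In_{M_{j-1}}(I^*)$. By (G2) and the equality just proved, Lemma \ref{lem-weight}(2),(3) applies to $\nu_j$. So this image is a weight basis for $\nu_j$, and it generates the next associated graded algebra. Lemma \ref{lem-steps} finishes the proof.
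\end{proof}

\begin{proof}[Proof of Theorem \ref{th-general}]
If $\vv$ is a weight valuation, Lemma \ref{lem-steps} gives (b) and shows that every $\nu_j$ is a weight valuation. Theorem \ref{th-main-real} then gives (c) and $\dim A_j=\dim A_{j-1}$, hence (a).

Assume (a)--(c). By \eqref{equ-dim} we have $\dim A_j\le\dim A_{j-1}$, so all these dimensions equal $d$. Let $\B$ be a finite set whose image generates every $A_j$. For each $j$, Theorem \ref{th-main-real} gives a homogeneous element of $A_{j-1}$ that completes the image of $\B$ to a weight basis for $\nu_j$. Add lifts of these $h$ elements to $\B$ and apply Lemma \ref{lem-steps}. This proves (1).

Since $\gr_\vv(A[1/s])=\gr_\vv(A)$ when $\bar s=1$, part (2) follows from (1) and Proposition \ref{prop-localize}.
\end{proof}

\section{Valuations that separate branches}
We now prove Theorem \ref{th-real}(2). Let $\kk$ be algebraically closed, and suppose the normalization $\tilde X\to X=\Spec(A)$ is not injective on closed points. It suffices to find an integer-valued valuation $\vv\ge0$ on $\tilde A$ such that:
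\begin{itemize}
\item[(i)] $\gr_\vv(A)$ is finitely generated of dimension $d$;
\item[(ii)] there are two closed points of $\tilde X$ with the same image, exactly one of which lies on the center of $\vv$.
\end{itemize}
Indeed, evaluation at a closed point is $\vv$-bounded exactly when the point lies on the center. So $\vv$ separates branches, and by Theorem \ref{th-main-real} and Lemma \ref{lem-weight} it does not come from a prime cone.

Let $A'=\bigcap_{\operatorname{ht}\mathfrak q=1}A_{\mathfrak q}\subset\tilde A$ be the $S_2$-ification of $A$, and put $X'=\Spec(A')$. The conductor $\mathfrak c\subset A$ of $A'$ defines a subset of codimension at least $2$.

\smallskip
\noindent\emph{Case 1: $X'\to X$ is injective on closed points.}
Some closed point of $X'$ has several preimages in $\tilde X$. These correspond to the irreducible components of its completed local ring. That ring is $S_2$, hence connected in codimension one by Hartshorne's theorem \cite{Ha}. So two of the components meet in dimension $d-1$. It follows that $\tilde X\times_X\tilde X$ has dimension at least $d-1$ at a point off the diagonal. Thus there is a prime divisor $D\subset\tilde X$ whose general point has the same image as some other point.

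Choose $0\ne c\in A$ vanishing on $D$. At a general point $p\in D$ there are local coordinates $y_1,\dots,y_{d-1},z$ of $\tilde X$ such that $D=\{z=0\}$ and $c$ is a unit times $z^m$, with $m\ge1$. Let $q$ be the inseparable degree of $D$ over its image in $X$. Near $p$, the map from $D$ to its image is a purely inseparable map of degree $q$ followed by an \'etale map. So $y_i^q|_D$ lies in the completed local ring of the image, and there are $a_i\in A$ with
\[
a_i\equiv y_i^q\pmod{\langle z\rangle+\mathfrak m_p^{q+1}}.
\]
Let $\vv$ be the monomial valuation at $p$ with $\vv(y_i)=1$ and $\vv(z)=q+1$. Then
\[
\kk[\bar y_1^q,\dots,\bar y_{d-1}^q,\bar z^m]\subset\gr_\vv(A)\subset\kk[\bar y_1,\dots,\bar y_{d-1},\bar z].
\]
The last ring is finite over the first, which gives (i). The center is $p$, which gives (ii).

\smallskip
\noindent\emph{Case 2: two closed points $p_1\ne p_2$ of $X'$ have the same image $o$.}
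Here $d\ge2$. Embed $X$ and $X'$ in affine spaces. Choose general polynomials $y_1,\dots,y_{d-2}\in A$ of degree at most $2$ vanishing at $o$. Then choose a general polynomial $z\in A'$ of degree at most $2$ vanishing at $p_1$. These linear systems have finite base loci on $X'$, and they define immersions of the smooth locus $X_{\rm sm}$, which we regard as an open subset of $X'$.

Put $Z=V(y,z)\subset X'$. By Bertini's theorems \cite{Jo}, $Z\setminus X_{\rm sm}$ is finite and $Z\cap X_{\rm sm}$ is an irreducible transverse intersection. Every component of $Z$ has positive dimension. So $Z$ is an irreducible curve, and $y,z$ form a regular system of parameters at its generic point $\pp$. It contains $p_1$ but not $p_2$.

The ring $A'/\langle\mathfrak c,y\rangle$ is Artinian. Hence, for some $m\ge1$, there is $c\in\mathfrak c\subset A$ with
\[
c\equiv z^m\pmod{\langle y,z^{m+1}\rangle}.
\]
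Let $\vv$ be the monomial valuation on $A'_\pp$ with $\vv(z)=1$ and $\vv(y_i)=m+1$. Then $\bar c=\bar z^m$. The center of $\vv$ on $\tilde X$ maps onto $Z$, so (ii) holds.

For (i), consider the domain $\RR=A'[t,zt^{-1},y_1t^{-m-1},\dots,y_{d-2}t^{-m-1}]$ of dimension $d+1$. The zero set of $t$ has pure dimension $d$ and is a closed subset of $Z\times\mathbb A^{d-1}$. So $t$ has a single minimal prime $\mathfrak P$, which lies over $\pp$. Let
\[
\RR'=\bigoplus_{j\in\Z}\{f\in A'\mid\vv(f)\ge j\}\,t^{-j}.
\]
Since $\vv$ is monomial, $\RR'\subset\RR\otimes_{A'}A'_\pp\subset\RR_{\mathfrak P}$. Also $\RR'\subset\RR[t^{-1}]$. So $\RR'$ lies in the localization of $\RR$ at every height one prime, and hence in the normalization of $\RR$. It is therefore finite over $\RR$. Thus $\gr_\vv(A')=\RR'/t\RR'$ is finite over $(A'/\pp)[\bar y,\bar z]$, and so over the $d$-dimensional algebra $(A/\pp\cap A)[\bar y,\bar z^m]$. The algebra $\gr_\vv(A)$ lies between this last algebra and $\gr_\vv(A')$, which gives (i).\qed

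\section{Examples}
We start with the valuation of Theorem \ref{th-counter}. The obstruction is the following.

\begin{lemma}\label{lem-Gorenstein}
Let $A$ be factorial, and let $\RR$ be a finitely generated flat $\kk[t]$-algebra with $\RR[t^{-1}]\cong A[t^{\pm1}]$. If $\RR/t\RR$ is a Cohen--Macaulay domain, then it is Gorenstein.
\end{lemma}
\begin{proof}
The ring $\RR$ is a Noetherian domain, $t$ is a prime element, and $\RR[t^{-1}]$ is factorial. So $\RR$ is factorial by Nagata's criterion. Its local rings at primes containing $t$ are Cohen--Macaulay. By Murthy's theorem, a factorial Cohen--Macaulay quotient of a regular local ring is Gorenstein \cite[Section 3.3]{BH}. Hence $\RR/t\RR$ is Gorenstein.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-counter}]
Let $\pp\subset A=\kk[x,y,z]$ be generated by
\[
f_1=y^2-xz,\qquad f_2=x^3+z^3-yz.
\]
The only common zero with $x=0$ is the origin. After inverting $x$ and putting $s=y/x$, the equations become $z=s^2x$ and $x(1+s^6)=s^3$. These define an integral curve. So $f_1,f_2$ is a regular sequence, and by unmixedness $x$ is a nonzerodivisor modulo $\pp$. Therefore
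\[
A/\pp=\kk\Big[\frac{s^3}{1+s^6},\ \frac{s^4}{1+s^6},\ \frac{s^5}{1+s^6}\Big],\qquad\bigoplus_i\pp^i/\pp^{i+1}=(A/\pp)[F_1,F_2],
\]
where the classes $F_1,F_2$ of $f_1,f_2$ are independent variables. The value semigroup of $\ord_s$ on $A/\pp$ is $\langle3,4,5\rangle$.

For $0\ne f\in A$, let $cF_1^iF_2^j$ be the term of its $\pp$-adic initial form with least $j$. Put
\[
\vv(f)=(i+j,\ j,\ \ord_s(c))\in\Z^3.
\]
This is a valuation for the lexicographic order, with $\gr_\vv(A)=\kk[s^3,s^4,s^5][F_1,F_2]$ and Khovanskii basis $\{x,y,z,f_1,f_2\}$. The associated graded algebra is a Cohen--Macaulay domain. Its quotient by the regular sequence $s^3,F_1,F_2$ is $\kk[Y,Z]/\langle Y,Z\rangle^2$, so it is not Gorenstein. Now apply Lemma \ref{lem-Gorenstein}, and (G4) for the last assertion.
\end{proof}

\begin{example}[The conditions in Theorem \ref{th-general}]
The valuation just constructed satisfies (a) and (b). It fails (c), because of the branches $s=0$ and $s=\infty$ of the curve at the origin. On $\kk[x,y]$, the order of vanishing along an arc $(t,\xi(t))$, with $\xi\in t\kk[[t]]$ transcendental over $\kk(t)$, has associated graded algebra $\kk[t]$. It fails only (a).

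For (b), let $\kk$ have characteristic $0$, let $A=\kk[x^2,x^3,y]$, and put $z=y-x$. Let $\vv$ be the lexicographic lowest term valuation in the coordinates $(z,x-1)$. Its semigroup is $\Z^2_{\ge0}$, generated by the values of $x^2z$ and $x^2-1$. If $z^mg(x,y)\in A$ with $m\ge1$, then differentiating in $x$ along $x=0$ gives $g(0,0)=0$. So all homogeneous elements of positive degree in $A_1\subset\kk[x][z]$ are divisible by $x$. Since $x^2z^m\in A_1$ for all $m$, the algebra $A_1$ is not finitely generated. On the other hand, (a)--(c) hold on $A[1/x^2]=\kk[x^{\pm1},z]$. Thus $\vv$ comes from a prime cone without being a weight valuation.
\end{example}

\begin{example}[The extra element]\label{ex-one}
Let $A=\kk[x]$, $\vv=\ord_x$ and $\B=\{1+x,\ x+x^2\}$. This is a Khovanskii basis that generates $A$. The ideal $\In_M(I)=\langle x_1(x_1-1)\rangle$ is not prime, so $\B$ is not a weight basis. Adding $x$ makes it one.
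\end{example}

\begin{example}[The sign condition]\label{ex-always}
Let $\kk$ be algebraically closed and $d\ge1$. In any embedding of $\Spec(A)$, choose affine coordinates in which the origin is a smooth point with tangent space $\{x_j=x_1\text{ for }j>d\}$. For $u=(1,\dots,1)$, the ideal $\In_u(I)$ is the ideal of this tangent space. By Lemma \ref{lem-cones}(2), $u$ lies in a prime cone of dimension $d$. So maximal prime cones always exist once homogeneity is dropped.

Subductive valuations need not exist. Suppose $d=1$ and $\vv$ is subductive, and take $u$ as in Theorem \ref{th-subductive}(1). If $u=0$, then $A\cong\kk[S]$ for a monoid $S\subset\Z$. If $u\ne0$, Proposition \ref{prop-construct} gives a place at infinity at which no nonzero element of $A$ vanishes. By Riemann--Roch it is the only place at infinity. Hence a curve with at least two places at infinity has no subductive valuation, unless $A\cong\kk[t^{\pm1}]$.
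\end{example}

\section{Appendix: initial ideals and affinoid algebras}
\subsection{Initial ideals}
Let $I\subset\kk[\x]$ be an ideal. A \emph{weighting} is a homomorphism $M$ from $\Z^n$ to an ordered abelian group. We use the following standard facts (see \cite[Chapter 1]{St} and \cite[Section 8]{KM}).
\begin{itemize}
\item[(G1)] There is a finite set $\mathcal G\subset I$ whose initial forms generate $\In_M(I)$ for every weighting $M$. One obtains it by dehomogenizing a universal Gr\"obner basis of the homogenization of $I$.
\item[(G2)] For a lexicographic pair of weightings, $\In_{(M,M')}(I)=\In_{M'}(\In_M(I))$.
\item[(G3)] For $p\in\kk[\x]$ there are $\sigma,q\in\kk[\x]$ with $\In_M(\sigma)=1$ and $\sigma p-q\in I$, such that $q=0$ or $\In_M(q)\notin\In_M(I)$. This is Mora's weak normal form \cite[Sections 1.6--1.7]{GP}, for the ordering in which smaller weight leads and ties are broken lexicographically.
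\item[(G4)] If $A=\kk[\x]/I$ and $u\in\Z^n$, the flat $\kk[t]$-algebra $\RR_u=\kk[t,b_1t^{-u_1},\dots,b_nt^{-u_n}]$ satisfies $\RR_u[t^{-1}]=A[t^{\pm1}]$ and $\RR_u/t\RR_u\cong\kk[\x]/\In_u(I)$.
\end{itemize}

\begin{lemma}\label{lem-cones}
Let $I$ be prime of dimension $d$.
\begin{itemize}
\item[(1)] For each weighting $M$ there is a relatively open rational polyhedral cone, of dimension at least the rank of $M$, on which $\In_u(I)=\In_M(I)$.
\item[(2)] Each $u\in\Q^n$ lies in a relatively open rational polyhedral cone of dimension $\dim L(\In_u(I))$ on which the initial ideal is constant.
\item[(3)] If $\In_u(I)$ is a proper ideal, it has dimension $d$. It is proper whenever $u\le0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Take the cone defined by $\In_u(g)=\In_M(g)$ for $g\in\mathcal G$. It contains $\ell\circ M$ for every $\ell:M(\Z^n)\to\Q$ that is positive on a certain finite set of positive elements. Such $\ell$ form a nonempty open set, since no nontrivial nonnegative combination of positive elements is zero.

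(2) Put $J=\In_u(I)$. For all $u'$ in a small open polytope around $0$ in $L(J)$, we have $\In_{u+u'}(g)=\In_{u'}(\In_u(g))$ for $g\in\mathcal G$. By (G1) and (G2), $\In_{u+u'}(I)=\In_{u'}(J)=J$. Take the positive multiples of these points $u+u'$.

(3) The first statement follows from (G4) and the principal ideal theorem. If $u\le0$, no monomial has positive weight. So $\In_u(g)=1$ forces $g=1$.
\end{proof}

\subsection{Affinoid algebras and defect}
Let $K$ be complete with respect to a nontrivial real valuation. The first three facts below are in \cite[Sections 3.7, 6.1 and 7.1]{BGR}.
\begin{itemize}
\item[(A1)] Affinoid $K$-algebras are Noetherian, their homomorphisms are continuous, and finite algebras over them are affinoid. Submodules of finite modules are closed, and an injective homomorphism of finite modules is a homeomorphism onto its image.
\item[(A2)] An affinoid algebra of dimension $m$ is finite over a subalgebra $K\langle Y_1,\dots,Y_m\rangle$. Its residue fields at maximal ideals are finite over $K$.
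\item[(A3)] The $K$-homomorphisms $K\langle X\rangle\to K^{\rm alg}$ are the evaluations at points of the closed unit polydisc. At the corresponding maximal ideals, $K[X]\to K\langle X\rangle$ induces isomorphisms of completed local rings. In particular this map is flat.
\item[(A4)] Let $F_0/\kk$ be a finitely generated field extension with a valuation trivial on $\kk$. Suppose the rank of the value group and the transcendence degree of the residue field add up to $\operatorname{trdeg}_\kk F_0$. Then $F_0$ is defectless, by the generalized stability theorem \cite[Theorem 1.1]{Ku}. In particular, for a real valuation and a finite valued extension $F/F_0$, the degree of the extension of completions is the ramification index times the residue degree.
\end{itemize}

\end{document}
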